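\documentclass[11pt,a4paper]{amsart}
\usepackage[textwidth=158mm,textheight=243mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf1}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\Esq}{E_{\mathrm{sq}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\title[Squashed entanglement in odd dimension]{Fermionic entropy, integer rounding, and the squashed entanglement of the antisymmetric state in odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that the squashed entanglement of the $d\times d$ antisymmetric
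state exceeds $\log(1+2/d)$ in every odd dimension $d\ge3$. With Lami's
evaluation in even dimension, this decides the question of Christandl,
Schuch and Winter: their formula holds if and only if $d$ is even.
The excess is $2d^{-3}+O(d^{-4}\log^4d)$, and the lower bound applies to
every two-fermion state. Thus the odd-dimensional value conjectured by
Carlen, Lieb and Reuvers is correct up to this error. Exact equality
with that value remains open.

The proof attaches an integer particle number to every nearly optimal
extension, with constants independent of the conditioning system.
Lieb's three-matrix inequality reduces the entropy deficit to a quadratic
form. A small deficit forces insertions and deletions of each label to
alternate along a quantum down-up walk, and the walk supplies the integer.
\end{abstract}
\maketitle

\section{Introduction}

The squashed entanglement of the antisymmetric state depends on the parity
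of the local dimension. Its value is $\log(1+2/d)$ when $d$ is even.
We show that it is larger for every odd $d\ge3$, by an amount asymptotic
to $2/d^3$. The conditioning system may have any finite dimension.

An extension that nearly attains the even-dimensional formula behaves like
a system of $d/2$ particles. We construct an integer that counts these
particles. For odd $d$ it misses $d/2$ by at least one half, and this
discrepancy accounts for the leading correction.

Sections~\ref{sec:quadratic} and~\ref{sec:test} bound the entropy of one
measured particle from both sides. Section~\ref{sec:walk} converts these
bounds into a property of a stationary sequence of labels.
Section~\ref{sec:rounding} extracts the integer. Parity enters only in
Section~\ref{sec:parity}.

\subsection{The parity correction}
Logarithms are natural, and $C$ denotes an absolute constant that may
change between occurrences. The squashed entanglement \cite{CW} is
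\[
 \Esq(\rho_{AB})=\frac12\inf I(A:B\mid E),
\]
where the infimum runs over finite-dimensional extensions $\rho_{ABE}$.
Take $A=B=\C^d$ with $d\ge2$, let $\alpha_d$ be the normalized projection
onto $\wedge^2\C^d$, and put
\[
 c_d=\log\frac{d+2}{d}.
\]

\begin{theorem}[The odd-dimensional excess]\label{thm:main}
There are absolute constants $c_0,C>0$ such that, for every odd $d\ge3$
and every state $\rho_{AB}$ supported on $\wedge^2\C^d$,
\begin{equation}\label{eq:main}
 \Esq(\rho_{AB})\ge c_d+\frac{2}{(d+2)^3}
   \max\Bigl\{c_0,\ 1-\frac{C\log^4d}{d}\Bigr\}.
\end{equation}
Consequently $\Esq(\alpha_d)=c_d$ if and only if $d$ is even.
For odd $d$,
\begin{equation}\label{eq:asymptotic}
 0\le\frac12\log\frac{d+3}{d-1}-\Esq(\alpha_d)\le\frac{C\log^4d}{d^4}.
\end{equation}
\end{theorem}

Christandl--Schuch--Winter \cite[Lemma 6]{CSW} proved
\begin{equation}\label{eq:csw}
 \Esq(\alpha_d)\le c_d\quad(d\text{ even}),\qquad
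 \Esq(\alpha_d)\le\frac12\log\frac{d+3}{d-1}\quad(d\text{ odd}).
\end{equation}
They noted that $c_d$ is also the logarithmic negativity and the Rains bound
of $\alpha_d$ \cite{Audenaert}, and suggested that $\Esq(\alpha_d)=c_d$,
at least for even $d$. Carlen--Lieb--Reuvers \cite[Section 4]{CLR}
conjectured that both bounds in \eqref{eq:csw} are exact and minimal among
fermionic states. Fawzi--Fawzi \cite{FF} computed semidefinite lower bounds,
which left a gap at $d=3$.

Lami \cite{Lami} recently settled the even case by proving that squashed
entanglement dominates PPT distillable entanglement. The latter is at most
the logarithmic negativity, so that route cannot exceed $c_d$.
Theorem~\ref{thm:main} passes this barrier in every odd dimension. It does
not prove the exact odd-dimensional formula of \cite{CLR}: it narrows the
interval of possible values from length about $2/d^3$ to the length in
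\eqref{eq:asymptotic}.

\subsection{Rounding a nearly optimal extension}
Call $\rho_{ABE}$ \emph{fermionic} if it is supported on
$\wedge^2\C^d\otimes E$. Measure $B$ in an orthonormal basis $U$, call the
outcome $j$, and let $J_U=I(j:A\mid E)$. With $U$ Haar distributed, define
the \emph{deficit}
\begin{equation}\label{eq:deficit}
 \delta(\rho_{ABE})=(d+1)(\E J_U-c_d)+S(A\mid E)-c_d.
\end{equation}
It is nonnegative. The deficits of an extension and of its complementary
extension add up to $(d+2)\bigl(I(A:B\mid E)-2c_d\bigr)$.

The extensions in \cite{CSW} are maximally mixed states of $n+1$ fermions,
$n-1$ of which are held by $E$. They satisfy
$S(A\mid E)=\log\frac{d+1-n}{n}$. The tangent to this function of $n$ at
$d/2$ is
\[
 c_d-\lambda_d\Bigl(n-\frac d2\Bigr),\qquad
 \lambda_d=\frac{4(d+1)}{d(d+2)}.
\]
Every state of small deficit splits into pieces that follow this tangent
at integer points.

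\begin{theorem}[Integer rounding]\label{thm:rounding}
Let $\rho_{ABE}$ be fermionic with $\rho_{AE}>0$. Suppose that
$\delta(\rho_{ABE})\le\eta$ with $0<\eta\le1$, and put
$\Lambda=1+\log(d/\eta)$. There is a convex decomposition into states,
$\rho_{AE}=\sum_{n=1}^dp_n\rho^{(n)}$, for which the numbers
$s_n=\Tr\rho^{(n)}(\log\rho_E-\log\rho_{AE})$ satisfy
\begin{equation}\label{eq:rounding}
 \sum_{n=1}^dp_n\Bigl|s_n-c_d+\lambda_d\Bigl(n-\frac d2\Bigr)\Bigr|
 \le C\eta\Lambda^4 .
\end{equation}
\end{theorem}

The relevant deficits have order $d^{-2}$, while consecutive integers are
separated by $\lambda_d\sim4/d$. The error in \eqref{eq:rounding} is
therefore smaller than the spacing by nearly a factor $d$.

\subsection{The quadratic step and the down-up walk}
Our starting point is the two-particle step in Ercan's proof of complete
entropy contraction for Lorentzian laws \cite[Section 2]{Ercan}. There
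Klein's and Lieb's inequalities bound a second difference of matrix entropy
by a quadratic form, whose sign is given by the Lorentzian signature.
Two fermions never share a label, so the form that occurs here has matrix
$\one\one^{\mathsf T}-I$, the Hessian of the uniform matroid of rank two.
We keep its negative part and average it over bases. For trivial $E$ a
related estimate is in \cite[Section 2]{CLR}. The averaging identity is
analogous to the guessing identity of Berta--Coles--Wehner \cite{BCW}.

The integer comes from a quantum version of the deletion--replacement walk,
with all labels recorded. Its steps are rotated Petz maps \cite{JRSWW} in
the symmetric Hilbert space form of Accardi--Cecchini \cite{AC}.
We analyze it by the Dirichlet principle for a killed reversible chain
and by Kac's counting of return times \cite{Kac}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{The quadratic step for fermions}\label{sec:quadratic}

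\subsection{Trace inequalities}
We collect the matrix facts that will be used. Throughout, $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ are the Hilbert--Schmidt norm and inner product.
For $Y>0$ put
\[
 \T_Y(X)=\int_0^\infty(Y+u)^{-1}X(Y+u)^{-1}\,du .
\]
This map is self-adjoint, and $\T_Y(Y)=I$. For $\omega\ge0$, Hermitian $H$,
and $G,X,Y>0$, the inequalities of Klein and Lieb \cite{Lieb} read
\begin{equation}\label{eq:klein-lieb}
 \Tr\omega(H-\log\omega)\le\Tr e^H-\Tr\omega,\qquad
 \Tr e^{\log G-\log Y+\log X}\le\Tr G\,\T_Y(X).
\end{equation}
When $\omega$ is a state, shifting $H$ by a constant improves the first
right side to $\log\Tr e^H$. Hence
\begin{equation}\label{eq:three}
 \Tr\omega(\log G-\log Y+\log X-\log\omega)\le\log\Tr G\,\T_Y(X).
\end{equation}

Let $\beta(t)=\frac\pi2(\cosh\pi t+1)^{-1}$, a probability density.
Sutter--Berta--Tomamichel \cite[Corollary 3.3]{SBT} proved that
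$\log\|\exp\sum_k\log X_k\|\le\int\beta(t)\log\|\prod_kX_k^{1+it}\|\,dt$
for positive definite $X_1,\dots,X_n$. With Jensen's and Klein's
inequalities this gives, for every state $\omega$,
\begin{equation}\label{eq:multi}
 \int\beta(t)\bigl\|X_1X_2^{1+it}\cdots X_{n-1}^{1+it}X_n\bigr\|^2dt
 \ge\exp\Tr\omega\Bigl(2\sum_k\log X_k-\log\omega\Bigr).
\end{equation}
By continuity, $G$ in \eqref{eq:three} and $X_1,X_n$ in \eqref{eq:multi}
may be semidefinite if their supports contain that of $\omega$.

Write $\{X>\gamma Y\}$ for the projection onto the positive part of
$X-\gamma Y$. For $X,Y>0$,
\begin{equation}\label{eq:cake}
 \T_Y(X)=\int_0^\infty\{X>\gamma Y\}\,d\gamma,\qquad
 \log X-\log Y=\int_0^\infty\bigl(\{X>\gamma Y\}-\one_{\gamma<1}\bigr)
 \frac{d\gamma}\gamma .
\end{equation}
The first identity is the operator layer cake theorem of Cheng--Liu
\cite{ChengLiu}. Both follow by differentiating, in $Y$ and in $X$,
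Frenkel's formula \cite{Frenkel}
\[
 \Tr X(\log X-\log Y)=\Tr X+\int_0^\infty
 \bigl[\Tr(X-\gamma Y)_+-\one_{\gamma<1}\Tr X\bigr]\frac{d\gamma}\gamma .
\]

Finally, let $\bigoplus_j\omega_j$ be a classical--quantum state with
quantum marginal $\rho$ on a system $R$. Klein's inequality and the
Golden--Thompson inequality give, for any $N_j>0$,
\begin{equation}\label{eq:test}
 S(j\mid R)\le\sum_j\Tr\rho N_j-1-\sum_j\Tr\omega_j\log N_j .
\end{equation}

\subsection{One measured particle}
Fix a fermionic state and abbreviate
\[
 \rho=\rho_{AE},\quad\sigma=\rho_E,\quad s=S(A\mid E),\qquad
 \kappa=\frac d2,\quad r=\frac d2+1,\quad\chi_0=\frac\kappa r .
\]
Thus $\kappa+r=d+1$, $c_d=-\log\chi_0$, $\lambda_d=1/r+1/\kappa$, and
$1/2\le\chi_0<1$. We also write $\sigma$ for $I_A\otimes\sigma$.

For a basis $U=(|j\rangle)_j$ put $e_j=|j\rangle\langle j|$ and
\[
 \omega_j=\langle j|_B\,\rho_{ABE}\,|j\rangle_B,\qquad
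 \rho_j=\Tr_A\omega_j,\qquad G_j=(I-e_j)\otimes\rho_j,\qquad
 h_U=S(j\mid E).
\]
Antisymmetry has two consequences: $\rho_j=\langle j|_A\rho|j\rangle_A$,
and $\omega_j$ is supported in the support of $G_j$. By definition,
\begin{equation}\label{eq:J}
 -J_U=\sum_j\Tr\omega_j(\log G_j-\log\sigma+\log\rho-\log\omega_j),
 \qquad S(j\mid AE)=h_U-J_U .
\end{equation}
If $P_+$ is the symmetric projection on $\C^d\otimes\C^d$ and $X$ acts on
$AE$, the second Haar moments are
\begin{equation}\label{eq:twirl}
 \E\sum_je_j\otimes e_j=\frac{2P_+}{d+1},\qquad
 \E\sum_je_jXe_j=\frac{X+I_A\otimes\Tr_AX}{d+1}.
\end{equation}

\begin{lemma}[Complementary deficits]\label{lem:split}
If $E'$ purifies a fermionic state $\rho_{ABE}$, then $\rho_{ABE'}$ is
fermionic and
\[
 \delta(\rho_{ABE})+\delta(\rho_{ABE'})
 =(d+2)\bigl(I(A:B\mid E)-2c_d\bigr).
\]
\end{lemma}
\begin{proof}
Both states extend $\rho_{AB}$. Purity gives
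$I(A:B\mid E)=S(A\mid E)+S(A\mid E')$. Given the outcome $j$, the state of
$AEE'$ is pure, so $S(A\mid jE)+S(A\mid jE')=0$. Therefore
$I(j:A\mid E)+I(j:A\mid E')=I(A:B\mid E)$ in every basis.
Substitute these two identities in \eqref{eq:deficit}.
\end{proof}

The deficit is continuous in $\rho_{ABE}$, and mixing with
$\alpha_d\otimes I/\dim E$ makes $\rho$ positive definite. It is therefore
enough to bound $\delta$ from below when $\rho>0$. We assume this from now
on, and put
\[
 \chi=\Tr\rho\,\T_\sigma(\rho),\qquad
 \Gamma=\frac\chi{\chi_0}-1+s-c_d .
\]

\begin{proposition}[The quadratic step]\label{prop:quadratic}
One has $J_U>0$ for every $U$, and
\begin{equation}\label{eq:quadratic}
 0\le\Gamma\le\delta,\qquad
 (d+1)(\log r-\E h_U)+\kappa(s-c_d)\le\kappa\Gamma .
\end{equation}
\end{proposition}
\begin{proof}
Let $q_U=\sum_j\Tr\rho_j\T_\sigma(\rho_j)>0$. Apply \eqref{eq:three} to
\eqref{eq:J}, on the direct sum over $j$. Since $\sum_j\rho_j=\sigma$,
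\[
 e^{-J_U}\le\sum_j\Tr G_j\T_\sigma(\rho)
 =\sum_{i\ne j}\Tr\rho_j\T_\sigma(\rho_i)=1-q_U .
\]
The choices $\omega=G=X=\bigoplus_j\rho_j$ and $\omega=G=X=\rho$ in
\eqref{eq:three} give $e^{-h_U}\le q_U$ and $e^{-s}\le\chi$.
The latter implies $\Gamma\ge0$.

Since $q_U=\Tr[(\sum_je_j\rho e_j)\T_\sigma(\rho)]$, \eqref{eq:twirl} yields
$\E q_U=(1+\chi)/(d+1)$. Equivalently,
\[
 r\,\E q_U-1=\frac\kappa{d+1}\Bigl(\frac\chi{\chi_0}-1\Bigr).
\]
Now average the tangent inequalities at $q=1/r$,
\[
 -\log(1-q)\ge c_d+\frac{rq-1}\kappa,\qquad
 -\log q\ge\log r-(rq-1).
\]
The first gives $\delta\ge\Gamma$, and the second gives the last assertion.
\end{proof}

With Lemma~\ref{lem:split}, this already gives $\Esq(\rho_{AB})\ge c_d$ for
every state on $\wedge^2\C^d$. In particular it recovers the
even-dimensional evaluation of \cite{Lami}.

\section{An upper bound for the measured entropy}\label{sec:test}

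Proposition~\ref{prop:quadratic} bounds the entropy of the label from below.
For the opposite bound we build a test on $AE$ that excludes about half of
the labels. Through Section~\ref{sec:rounding}, we work under the
hypotheses of Theorem~\ref{thm:rounding}; thus $\Gamma\le\delta\le\eta$.

\begin{lemma}[A truncated likelihood operator]\label{lem:M}
There is an operator $M\ge0$ on $AE$ with
\[
 \Tr_AM\le I,\qquad\Tr\rho M\ge\chi-2\Gamma,\qquad
 v:=\|(M-\chi_0)\rho^{1/2}\|^2\le C\eta\Lambda .
\]
\end{lemma}
\begin{proof}
Put $\Pi_\gamma=\{\rho>\gamma\sigma\}$ and $M=\int_0^2\Pi_\gamma\,d\gamma$.
By \eqref{eq:cake}, $M\le\T_\sigma(\rho)$, whose partial trace is
$\T_\sigma(\sigma)=I$. Define
\[
 p(\gamma)=\bigl|\Tr\rho\Pi_\gamma-\one_{\gamma<\chi_0}\bigr|
 =\bigl\|(\Pi_\gamma-\one_{\gamma<\chi_0})\rho^{1/2}\bigr\|^2\le1 .
\]
The integrals of $\Tr\rho\Pi_\gamma-\one_{\gamma<\chi_0}$ against $d\gamma$
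and $d\gamma/\gamma$ are $\chi-\chi_0$ and $c_d-s$, again by
\eqref{eq:cake}. Hence
\[
 \Gamma=\int_0^\infty\Bigl|\frac1{\chi_0}-\frac1\gamma\Bigr|p(\gamma)\,d\gamma .
\]
In particular $\chi-\Tr\rho M=\int_2^\infty p\le2\Gamma$.
The triangle inequality gives $\sqrt v\le\int_0^2\sqrt p$.
The range $|\gamma-\chi_0|\le\sqrt\eta$ contributes at most $2\sqrt\eta$.
By Cauchy--Schwarz, the remainder of $[0,2]$ contributes at most
\[
 \Gamma^{1/2}\Bigl(\int_{\sqrt\eta\le|\gamma-\chi_0|\le2}
 \frac{2\,d\gamma}{|\gamma-\chi_0|}\Bigr)^{1/2}\le C\sqrt{\eta\Lambda}.\qedhere
\]
\end{proof}

\begin{proposition}[The number of admissible labels]\label{prop:upper}
One has
\[
 \E(h_U-J_U)\le\log\kappa+\frac r{d+1}(s-c_d)+C\eta\Lambda^2 .
\]
\end{proposition}
\begin{proof}
Put $K_j=rM^{1/2}e_jM^{1/2}$. We show that $K_j$ nearly annihilates
$\omega_j$, and then estimate the total size of the tests $(I-K_j)^2$.

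\emph{Exclusion.}
Antisymmetry means $P_+\rho_{ABE}^{1/2}=0$. Thus \eqref{eq:twirl} and
$|\sqrt x-\sqrt{\chi_0}|^2\le2|x-\chi_0|^2$ give
\begin{equation}\label{eq:exclusion}
 \E\sum_j\Tr\omega_jK_j
 =\frac{2r}{d+1}\bigl\|P_+(M^{1/2}-\chi_0^{1/2})\rho_{ABE}^{1/2}\bigr\|^2
 \le4v .
\end{equation}

\emph{Size.}
Write $\Tr\rho M=\chi_0+y$, so that $\Tr\rho M^2=\chi_0^2+2\chi_0y+v$.
By \eqref{eq:twirl} and $\Tr_AM\le I$,
\begin{align*}
 \E\sum_j\Tr\rho(I-K_j)^2
 &\le d-2r\Tr\rho M+\frac{r^2}{d+1}\bigl(\Tr\rho M^2+\Tr\rho M\bigr)\\
 &=\kappa+\frac{r^2}{d+1}(v-y).
\end{align*}
Lemma~\ref{lem:M} gives $-y/\chi_0\le s-c_d+3\Gamma$. Consequently
\begin{equation}\label{eq:size}
 \frac1\kappa\E\sum_j\Tr\rho(I-K_j)^2-1
 \le\frac r{d+1}(s-c_d)+3\Gamma+2v .
\end{equation}

\emph{Entropy.}
Use \eqref{eq:test} on $R=AE$ with $N_j=((I-K_j)^2+\eta)/\kappa$.
For $x\ge0$ one has $-\log((1-x)^2+\eta)\le4\Lambda x$, as is seen by
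treating $x\le1/2$ and $x>1/2$ separately. Therefore
\[
 h_U-J_U\le\log\kappa+\Bigl(\frac1\kappa\sum_j\Tr\rho(I-K_j)^2-1\Bigr)
 +2\eta+4\Lambda\sum_j\Tr\omega_jK_j .
\]
Average over $U$ and insert \eqref{eq:exclusion} and \eqref{eq:size}.
\end{proof}

\section{The down-up walk and its labels}\label{sec:walk}

In the down-up walk on $n$-element sets, a deleted label must be inserted
before it can be deleted again. The record of labels therefore determines
the hidden set. We show that a small deficit forces the same rule, with
few exceptions, on a record built from $\rho$.

\subsection{A stationary record}
Fix the basis $U$ and write $z=(1+it)/4$. Define maps from Hermitian
matrices on $AE$ to Hermitian matrices on $E$ by
\begin{equation}\label{eq:V}
 V_j\xi=\int\beta(t)\,\sigma^{-z}\langle j|\rho^z\xi\rho^{\bar z}|j\rangle
 \sigma^{-\bar z}\,dt,\qquad V=\sum_jV_j .
\end{equation}
Each $V_j$ and each adjoint $V_j^*$ is completely positive.
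Direct substitution gives
\begin{equation}\label{eq:stationary}
 V\rho^{1/2}=\sigma^{1/2},\qquad V^*\sigma^{1/2}=\rho^{1/2}.
\end{equation}
Assign to a finite word of labels the probability
\[
 \Pr(x_a,y_a,\dots,x_b,y_b)
 =\langle\sigma^{1/2},V_{y_b}V_{x_b}^*\cdots V_{y_a}V_{x_a}^*\sigma^{1/2}\rangle .
\]
These numbers are nonnegative, and they are consistent by
\eqref{eq:stationary}. They define a two-sided sequence
$\dots,x_0,y_0,x_1,y_1,\dots$ whose law is invariant under shifts of the
index. We call $x_k$ an \emph{insertion} and $y_k$ a \emph{deletion}.
Taking adjoints shows that the law is also invariant under reversing time
and exchanging insertions with deletions.

Let $\varepsilon_U$ be the probability that the next appearance of the
label $y_0$ is a deletion or does not exist. Put $\varepsilon=\E\varepsilon_U$.

\begin{proposition}[Insertions and deletions alternate]\label{prop:alternate}
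For every basis,
\begin{equation}\label{eq:dirichlet}
 1-\varepsilon_U\ge\frac{e^{-h_U}}{1-e^{-J_U}} .
\end{equation}
Consequently $\varepsilon\le C\eta\Lambda^2$.
\end{proposition}
\begin{proof}
\emph{The killed walk.}
Put $\widetilde V_j=V-V_j$, $R_j=\widetilde V_j\widetilde V_j^*$, and
$b_j=V_j\rho^{1/2}$. The map $R_j$ is a positive semidefinite operator on
the Hilbert space of Hermitian matrices. It preserves the matrix order and
satisfies $R_j\sigma^{1/2}\le\sigma^{1/2}$. Since $\sigma>0$, its powers are
bounded, so its spectrum lies in $[0,1]$.

The probability that $y_0=j$ and that $j$ next appears as $x_{k+1}$ is
$\langle b_j,R_j^kb_j\rangle$. With $b=\bigoplus_jb_j$ and
$R=\bigoplus_jR_j$,
\[
 1-\varepsilon_U=\sum_{k\ge0}\langle b,R^kb\rangle .
\]
This sum is finite, so $f=\sum_kR^kb$ converges and $(I-R)f=b$.
Cauchy--Schwarz for the form $I-R$ gives, for every $g$,
\begin{equation}\label{eq:cs}
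 \langle b,g\rangle^2\le(1-\varepsilon_U)\langle g,(I-R)g\rangle .
\end{equation}

\emph{The test vector.}
Take the unit vector $g=\bigoplus_j\rho_j^{1/2}$. Since
$b_j=\int\beta(t)\sigma^{-z}\rho_j\sigma^{-\bar z}dt$,
inequality \eqref{eq:multi} with $\omega=\bigoplus_j\rho_j$ gives
\[
 \langle b,g\rangle
 =\int\beta(t)\sum_j\bigl\|\rho_j^{1/4}\sigma^{-z}\rho_j^{1/2}\bigr\|^2dt
 \ge e^{-h_U/2}.
\]
Removing the branch $j$ from $V$ inserts the projection $I-e_j$, which is
the first factor of $G_j$. Thus \eqref{eq:multi} with
$\omega=\bigoplus_j\omega_j$, together with \eqref{eq:J}, gives
\[
 \sum_j\langle\rho_j^{1/2},\widetilde V_j\omega_j^{1/2}\rangle
 =\int\beta(t)\sum_j\bigl\|G_j^{1/4}\sigma^{-z}\rho^z\omega_j^{1/4}\bigr\|^2dt
 \ge e^{-J_U/2}.
\]
Since $\bigoplus_j\omega_j^{1/2}$ is a unit vector,
$\langle g,Rg\rangle=\sum_j\|\widetilde V_j^*\rho_j^{1/2}\|^2\ge e^{-J_U}$.
Substitution in \eqref{eq:cs} proves \eqref{eq:dirichlet}.

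\emph{Averaging.}
Use $1-x\le-\log x$, followed by the tangent at $c_d$ to the concave
function $J\mapsto\log(e^J-1)$:
\[
 \varepsilon_U\le h_U-J_U+\log(e^{J_U}-1)
 \le h_U-J_U-\log\kappa+r(J_U-c_d).
\]
By Proposition~\ref{prop:upper} and \eqref{eq:deficit}, the mean of the
right side is at most $r\delta/(d+1)+C\eta\Lambda^2$.
\end{proof}

\subsection{Two lists of labels}
From now on, probabilities include the random choice of $U$.
Let $T_k$ be the set of labels whose last appearance, up to and including
$x_k$, is an insertion. Put $N_k=|T_k|$, an integer between $1$ and $d$.
For $m\ge1$, call $x_1,y_1,\dots,y_{m-1},x_m$ the \emph{window}. Let $L$ be
the set of labels whose first appearance in the window is an insertion.

The past thus proposes a list $T_0$ of occupied labels, and the future
proposes a list $L$ of vacant ones. With $T^-=T_0\setminus\{y_0\}$, put
\[
 Z=|L\cap T^-|,\qquad W=d-|L\cup T^-| .
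\]
Since $|T^-|\ge N_0-1$,
\begin{equation}\label{eq:count}
 |L|\le d+1-N_0+Z-W .
\end{equation}

\begin{lemma}[Consistency of the lists]\label{lem:lists}
One has $\Pr(y_0\notin T_0)\le\varepsilon$ and
$\Pr(N_1\ne N_0)\le2\varepsilon$. Moreover, for some $m\le Cd\Lambda^2$,
\begin{equation}\label{eq:window}
 \E Z\le m\varepsilon,\qquad
 r\Lambda\Pr(y_0\notin L)\le\tfrac12\E W+r\Lambda(\varepsilon+\eta).
\end{equation}
\end{lemma}
\begin{proof}
By time reversal, the label of a given insertion last appeared as an
insertion with probability at most $\varepsilon$.
Hence $\Pr(x_1\in T^-)\le\varepsilon$. Now
\[
 N_1-N_0=\one_{y_0\notin T_0}-\one_{x_1\in T^-},
\]
and the left side has mean zero by stationarity. This proves the first two
claims. Each label counted by $Z$ is one of $x_1,\dots,x_m$ whose preceding
appearance was an insertion, so $\E Z\le m\varepsilon$ for every $m$.

Let $\tau_m$ be the probability that $y_0$ is absent from the window.
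Then $\Pr(y_0\notin L)\le\varepsilon+\tau_m$. For $k\ge0$, the label $y_{-k}$
fails to reappear up to and including $x_m$ with probability $\tau_{m+k}$.
In that case it belongs to neither $L$ nor $T^-$, and different values of
$k$ give different labels. Therefore
\[
 \mu_m:=\sum_{k\ge0}\tau_{m+k}\le\E W\le d .
\]
Put $m_0=\lceil2r\Lambda^2\rceil$. If $2r\Lambda\tau_m\le\mu_m$ for some
$m\le m_0$, choose that $m$. Otherwise
$\mu_{m+1}\le(1-\frac1{2r\Lambda})\mu_m$ for all $m\le m_0$, so
$\tau_{m_0+1}\le\mu_{m_0+1}\le de^{-\Lambda}\le\eta$. Then choose $m=m_0+1$.
In both cases \eqref{eq:window} follows.
\end{proof}

\section{Rounding the conditional entropy}\label{sec:rounding}

We decompose $\rho$ according to $N_0$. The two lists bound two entropies
of each piece, and the conditional entropy of the piece is their
difference. The quadratic step shows that both bounds are nearly attained.

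\subsection{The decomposition}
Fix $U$. To a past word ending in $x_0$ attach the positive matrix
$V_{x_0}^*V_{y_{-1}}\cdots V_{x_{-k}}^*\sigma^{1/2}$. These matrices are
consistent by \eqref{eq:stationary}, and their inner products with
$\rho^{1/2}>0$ are the probabilities of the words. They therefore extend to
a positive matrix measure $\xi$ on events of the past, of total mass
$\rho^{1/2}$. In the same way, the matrices
$V_{x_1}V_{y_1}^*\cdots V_{x_m}\rho^{1/2}$ define a measure $\zeta$ on events
of the window, of total mass $\sigma^{1/2}$.

For a past event $\mathcal A$ and a window event $\mathcal B$, put
\[
 \rho^t(\mathcal A)=\rho^z\xi(\mathcal A)\rho^{\bar z},\qquad
 P^t(\mathcal B)=\sigma^{-\bar z}\zeta(\mathcal B)\sigma^{-z}.
\]
For each $t$, the first is an ensemble with mean $\rho$, and the second is
a measurement on $E$. By \eqref{eq:V},
\begin{equation}\label{eq:realize}
 \Pr(\mathcal A,\ y_0=j,\ \mathcal B\mid U)
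 =\int\beta(t)\Tr\bigl[\rho^t(\mathcal A)\,(e_j\otimes P^t(\mathcal B))\bigr]dt .
\end{equation}
We regard $t$ as a further random variable, with density $\beta$ and
independent of $U$ and the past. Given $(U,t)$, the label $y_0$ and the
window are then outcomes of measurements on $A$ and on $E$.

Let $\mathcal F$ be generated by $(U,t,N_0)$. Let $\hat\rho$ be the
normalization of $\rho^t(N_0=n)$ at the observed value $n$. It is an
$\mathcal F$-measurable state, with $\E[\hat\rho\mid U,t]=\rho$. Define
\[
 \hat S=S(A\mid E)_{\hat\rho},\qquad
 \hat h=S(y_0\mid E)_{\hat\rho},\qquad
 \hat s=\Tr\hat\rho(\log\sigma-\log\rho).
\]
Let $\iota$ be the mean over $(U,t)$ of $I(N_0:A\mid E)$ in this ensemble.
Data processing gives
\begin{equation}\label{eq:iota}
 \hat s-\hat S=D(\hat\rho\Vert\rho)-D(\hat\rho_E\Vert\sigma)\ge0,\qquad
 \E\hat s=s,\qquad\E\hat S=s-\iota,\qquad\E\hat h\ge\E h_U-\iota .
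\end{equation}

\begin{lemma}[One particle carries little information about the count]
\label{lem:iota}
One has $\iota\le2\Lambda\varepsilon+2\eta$.
\end{lemma}
\begin{proof}
Fix $U$ and write $\xi_n=\xi(N_0=n)$. The ensembles
$(\rho^t(N_0=n))_n$ are unitarily equivalent, so $I(N_0:AE)$ does not depend
on $t$. Let $(AE)_1$ denote the system after the next insertion $x_1$, with
the ensemble obtained by conjugating the shifted measure $\xi$ by
$\rho^{1/4}$. Stationarity gives
\[
 I(N_0:AE)=I(N_1:(AE)_1)\le I(N_0:(AE)_1)+S(N_1-N_0).
\]
The ensemble of $(AE)_1$ indexed by $N_0$ is
$\rho^{1/4}(V^*V\xi_n)\rho^{1/4}$. It is the $\beta$-average of the images
of $\Tr_A\rho^t(N_0=n)$ under the maps
\[
 X\longmapsto\rho^{1/4}V^*(\sigma^{-z}X\sigma^{-\bar z})\rho^{1/4}.
\]
These maps are completely positive, and they preserve the trace by
\eqref{eq:stationary}. Convexity and data processing bound
$I(N_0:(AE)_1)$ by the $\beta$-average of $I(N_0:E)$.

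Finally $N_1-N_0\in\{-1,0,1\}$. The scalar case of \eqref{eq:test}, with
weights $\eta,1,\eta$, gives
$S(N_1-N_0)\le\Lambda\Pr(N_1\ne N_0\mid U)+2\eta$.
Average over $U$ and use Lemma~\ref{lem:lists}.
\end{proof}

\subsection{Two nearly tight list bounds}
\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
Choose $m$ as in Lemma~\ref{lem:lists}. For a random label $j$, a random
list $D$, and $\nu\ge d/2$, the weights $(\one_{j\in D}+\eta)/\nu$ in
\eqref{eq:test} give the Fano-type bound
\begin{equation}\label{eq:fano}
 S(j\mid D)\le\log\nu+\frac{\E|D|}\nu-1+\Lambda\Pr(j\notin D)+2\eta .
\end{equation}
We apply it twice, conditionally on $\mathcal F$. Write
$\pi_L=\Pr(y_0\notin L\mid\mathcal F)$ and
$\pi_T=\Pr(y_0\notin T_0\mid\mathcal F)$.

\emph{The future list.}
By \eqref{eq:realize}, $L$ is the outcome of a measurement on $E$.
Hence $\hat h$ is at most the entropy of $y_0$ given $L$.
Take $\nu=r$ and use \eqref{eq:count}:
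\[
 a:=\log r+\frac{\kappa-N_0+\E[Z-W\mid\mathcal F]}r+\Lambda\pi_L+2\eta-\hat h
 \ge0 .
\]

\emph{The past list.}
Let $\mathcal P$ be the pinching of $A$ in the basis $U$. Then
$\hat h-\hat S=S(\mathcal P\hat\rho)-S(\hat\rho)
=D(\hat\rho\Vert\mathcal P\hat\rho)$.
This function of the state is convex. It is at most the Shannon entropy of
the outcome, because a projective measurement does not increase the mean
entropy of the conditional states. Decomposing $\hat\rho$ further according
to $T_0$ therefore bounds $\hat h-\hat S$ by the entropy of $y_0$ given
$T_0$. Take $\nu=\kappa$:
\[
 b:=\log\kappa+\frac{N_0-\kappa}\kappa+\Lambda\pi_T+2\eta-(\hat h-\hat S)\ge0 .
\]

\emph{The total slack.}
The count $N_0$ cancels in $ra+\kappa b$. By \eqref{eq:iota} and
\eqref{eq:quadratic},
\[
 \E(ra+\kappa b)\le\kappa\Gamma+(d+1)(\iota+2\eta)+\E Z-\E W
 +r\Lambda\E\pi_L+\kappa\Lambda\E\pi_T .
\]
Insert Lemmas~\ref{lem:lists} and~\ref{lem:iota}, and use
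$\varepsilon\le C\eta\Lambda^2$ and $m\le Cd\Lambda^2$. The result is
\[
 \E(ra+\kappa b)+\tfrac12\E W\le Cd\eta\Lambda^4 .
\]
Together with Lemma~\ref{lem:lists}, this shows that each of the
nonnegative variables $a$, $b$, $Z/r$, $W/r$, $\Lambda\pi_L$ and
$\Lambda\pi_T$ has mean at most $C\eta\Lambda^4$.

\emph{Conclusion.}
Subtracting the definitions of $a$ and $b$ gives
\[
 \hat S-c_d+\lambda_d(N_0-\kappa)
 =b-a+\frac{\E[Z-W\mid\mathcal F]}r+\Lambda(\pi_L-\pi_T).
\]
Since $\E|\hat s-\hat S|=\iota\le C\eta\Lambda^3$, we obtain
$\E|\hat s-c_d+\lambda_d(N_0-\kappa)|\le C\eta\Lambda^4$.
Put $p_n=\Pr(N_0=n)$ and $\rho^{(n)}=\E[\hat\rho\mid N_0=n]$, choosing any
state when $p_n=0$. Then $s_n=\E[\hat s\mid N_0=n]$, and Jensen's inequality
proves \eqref{eq:rounding}.
\end{proof}

\section{The parity correction}\label{sec:parity}

A last application of the three-matrix inequality shows that $\Gamma$
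controls the fluctuation of the numbers $s_n$ about $c_d$.
For odd $d$, rounding forces this fluctuation to be present.

\begin{proposition}[The cost of a half-integer]\label{prop:parity}
Under the hypotheses of Theorem~\ref{thm:rounding}, if $d$ is odd, then
\begin{equation}\label{eq:parity}
 \delta\ge\Gamma\ge\frac1{2r^2}-\frac{C\eta\Lambda^4}r .
\end{equation}
\end{proposition}
\begin{proof}
For weights $w_n>0$, put $\tilde\rho=\sum_np_nw_n\rho^{(n)}$.
Joint convexity and homogeneity of relative entropy give
$\Tr\tilde\rho(\log\tilde\rho-\log\rho)\le\sum_np_nw_n\log w_n$.
Apply \eqref{eq:klein-lieb} with $\omega=\tilde\rho$ and
$H=2\log\rho-\log\sigma+c_d$:
\[
 \frac\chi{\chi_0}\ge\Tr e^H
 \ge\sum_np_n\bigl[w_n(c_d-s_n)-w_n\log w_n+w_n\bigr].
\]
Since $\sum_np_ns_n=s$, this is equivalent to
\[
 \Gamma\ge\sum_np_n\bigl[(w_n-1)(c_d-s_n)-(w_n\log w_n-w_n+1)\bigr].
\]
Choose $w_n=1+r^{-1}\sgn(n-d/2)$. Taylor's theorem gives
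\[
 w_n\log w_n-w_n+1\le\frac{r^{-2}}{2(1-r^{-1})}=\frac1{2r\kappa}.
\]
Every integer $n$ satisfies $|n-d/2|\ge1/2$. By \eqref{eq:rounding},
\[
 \Gamma\ge\frac{\lambda_d}{2r}-\frac1{2r\kappa}-\frac{C\eta\Lambda^4}r
 =\frac1{2r^2}-\frac{C\eta\Lambda^4}r .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d\ge3$ be odd. For $0<\theta\le1$ take $\eta=\theta/(2r^2)$.
Proposition~\ref{prop:parity} shows that every fermionic state with
$\rho_{AE}>0$ satisfies either $\delta>\eta$ or
\begin{equation}\label{eq:dichotomy}
 \theta\ge2r^2\delta\ge1-\frac{C\theta}r
 \Bigl(1+\log\frac{2dr^2}\theta\Bigr)^4 .
\end{equation}
With $\theta=1$, both alternatives give $2r^2\delta\ge1-C\log^4d/d$.
The subtracted term in \eqref{eq:dichotomy} is at most
$C\theta(1+\log(1/\theta))^4$, uniformly in $d$. Hence
\eqref{eq:dichotomy} is impossible when $\theta$ is a sufficiently small
absolute constant $c_0$, and then $2r^2\delta\ge c_0$.
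By continuity, every fermionic state satisfies
\[
 \delta\ge\frac2{(d+2)^2}\max\Bigl\{c_0,\ 1-\frac{C\log^4d}d\Bigr\}.
\]
Every extension of a state on $\wedge^2\C^d$ is fermionic. Apply the last
bound to both terms in Lemma~\ref{lem:split} and take the infimum over
extensions. This proves \eqref{eq:main}.

For even $d$, Proposition~\ref{prop:quadratic}, Lemma~\ref{lem:split} and
\eqref{eq:csw} give $\Esq(\alpha_d)=c_d$. For odd $d$,
\[
 \frac12\log\frac{d+3}{d-1}-c_d
 =\frac12\log\Bigl(1+\frac4{(d-1)(d+2)^2}\Bigr)
 =\frac2{(d+2)^3}+O(d^{-4}).
\]
Combining this with \eqref{eq:main} and \eqref{eq:csw} proves
\eqref{eq:asymptotic}.
\end{proof}

\begin{remark}[What remains]
The deficit is measured from the tangent at $d/2$. For odd $d$ it has order
$d^{-2}$ even on the extensions of \cite{CSW}, so the error in
\eqref{eq:parity} does not vanish there. The argument therefore stops short
of the identity $\Esq(\alpha_d)=\frac12\log\frac{d+3}{d-1}$. The constants
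are effective but have not been optimized; in a fixed small dimension such
as $d=3$, the conclusion is a strict inequality with a small margin.
\end{remark}

\end{document}
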